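\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A short proof that pigeons do not jump high}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monin and Patey proved that whenever the integers are split into two parts, one of the parts has an infinite subset of non-high degree. We give a short proof of this theorem, in its strong form for non-$\Sigma^0_2$ definitions, which does not use second jump control. It combines two Mathias constructions that decide only $\Sigma^0_1$ facts, and whose conditions consist of a finite set and an integer. One of them is a jump inversion theorem for largeness classes. Iterating it gives the corresponding results for all finite jumps, including the existence of low${}_3$ solutions to $\Delta^0_3$ instances.
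\end{abstract}

\maketitle

\section{Introduction}

However the integers are divided into two parts, one of the parts is infinite. To measure the computational content of this principle, one regards a set $A \subseteq \omega$ as an \emph{instance}, and calls a \emph{solution} to $A$ any infinite set included in $A$ or in $\overline{A}$. One then asks how weak a solution can be, with no assumption on the complexity of $A$. The purpose of this paper is to give a short proof that some solution is of non-high degree.

\subsection{Ramsey's theorem and weak solutions}

The question comes from reverse mathematics, where Cholak, Jockusch and Slaman~\cite{CJS} reduced Ramsey's theorem for pairs to cohesiveness and to the pigeonhole principle for $\Delta^0_2$ sets. Dzhafarov and Jockusch~\cite{DJ} showed that every instance has a solution which does not compute a given non-computable set. Wang~\cite{Wang} and Patey~\cite{Patey} obtained analogous results for non-c.e.\ sets and for hyperimmune functions. All three results concern the $\Sigma^0_1$ properties of a solution. A set $H$ is \emph{high} if $\emptyset'' \leq_T H'$, so highness depends on its $\Sigma^0_2$ properties. The main theorem of Monin and Patey~\cite{MPjump}, in its strongest form, reaches this second level.

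\begin{theorem}[Monin and Patey]\label{thm:main}
Let $B$ be a set which is not $\Sigma^0_2$. Every set $A$ has a solution $H$ such that $B$ is not $\Sigma^0_2(H)$. In particular, every set has a solution of non-high degree.
\end{theorem}

The same paper proves that one $\emptyset'$-hyperimmune function can be preserved, and that $\Delta^0_3$ instances have low${}_3$ solutions.

\subsection{Iterated jump control}

The proofs of Theorem~\ref{thm:main} known to us all design a forcing relation and a forcing question for $\Sigma^0_2$ formulas. In~\cite{MPjump}, a condition has finitely many branches, each with two stems and two reservoirs, and the solution is read off a path through the tree of valid branches. In~\cite{MPweak}, Monin and Patey eliminate the branches and treat all the jumps. To do so, they develop a theory of partition regular, $\Mcal$-cohesive and $\Mcal$-minimal classes, and define the forcing question by induction on formulas. Le Hou\'erou, Levy Patey and Mimouni~\cite{LLM} build on this framework to treat $\Sigma^0_n$ instances.

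We never force a $\Sigma^0_2$ or a $\Pi^0_2$ formula. Instead, we fix a suitable $P$ of PA degree over $\emptyset'$, and compose two statements about the first jump.
\begin{itemize}
\item[(1)] There is a $\Pi^0_2(P)$ largeness class $\Kcal$ such that every $G \in \Kcal$ has an infinite subset $H$ with $H' \leq_T G \oplus P$ (Proposition~\ref{prop:inversion}).
\item[(2)] If $B$ is not $P$-c.e., then every instance has a solution $G \in \Kcal$ such that $B$ is not $(G \oplus P)$-c.e.\ (Proposition~\ref{prop:first}).
\end{itemize}
The first does not mention $A$ or $B$, and the second does not mention the jump. Both come from one covering lemma (Lemma~\ref{lem:cover}), and each builds a single set along a sequence of reservoirs chosen in advance. The only results we import for Theorem~\ref{thm:main} are the classical ones in Fact~\ref{fact:scott}, and its proof is complete at the end of Section~\ref{sect:main}. The remaining pages derive the other two results of~\cite{MPjump} quoted above, at every finite level, and the basis theorem of~\cite{LLM} for $\Sigma^0_n$ instances.

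Several ingredients are borrowed. Largeness classes were introduced in~\cite{MPjump}, after the second jump control of~\cite{CJS}. Dorais~\cite{Dorais} had already combined cone avoidance with keeping a generic set outside an $F_\sigma$ ideal. Our reservoirs are chosen like the $\Mcal$-cohesive classes of~\cite{MPweak}, by an argument going back to Jockusch and Stephan~\cite{JSt}. Lemma~\ref{lem:cover} is a variant of the compatibility lemma for these classes, and $\Kcal$ is a close relative of their $\Mcal$-minimal subclass. Statement~(2) adapts the arguments of~\cite{CJS,DJ,Wang}, and chooses the side beforehand, in the spirit of partition genericity~\cite{MPgen}. Our contribution is statement~(1), which we have not found in the literature, and the reduction it provides. Its point is that the sets inside which a first jump construction succeeds form a largeness class which is effective one jump higher.

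\subsection{Definitions and notation}

The letters $E$ and $F$ denote finite sets, and $F < X$ means that all the elements of $F$ are smaller than all those of $X$. A \emph{$k$-cover} of $X$ is a tuple $Y_0, \dots, Y_{k-1}$ whose union includes $X$. We write $W_e^X$ for the domain of $\Phi_e^X$, and $X' = \{e : e \in W_e^X\}$. A computation with oracle $F \oplus Z$ is deemed to diverge if it queries $F$ above $\max F$ (or at all, if $F$ is empty). Thus, for an infinite set $G$, a computation converges with oracle $G \oplus Z$ if and only if it converges with oracle $F \oplus Z$ for some, and then for every longer, finite initial segment $F$ of $G$. A function $f$ is \emph{$Z$-hyperimmune} if there is no $Z$-computable function $g$ with $g(x) \geq f(x)$ for all $x$.

We write $P \gg Z$ if $P$ computes a member of each non-empty $\Pi^0_1(Z)$ subclass of $2^\omega$. This implies $Z \leq_T P$. A \emph{Scott set} is a collection $\Mcal$ of sets, closed under join and Turing reducibility, which contains a member of each non-empty $\Pi^0_1(Z)$ class with $Z \in \Mcal$. A \emph{code} of $\Mcal = \{M_0, M_1, \dots\}$ is a set $M = \bigoplus_j M_j$. Note that $M \gg Z$ for every $Z \in \Mcal$.

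\begin{fact}\label{fact:scott}
Every set $Z$ belongs to a Scott set with a code $M$ satisfying any prescribed one of the following properties.
\begin{itemize}
\item[(a)] $M' \leq_T Z'$.
\item[(b)] A given set $B$ which is not $Z$-c.e.\ is not $M$-c.e.
\item[(c)] A given $Z$-hyperimmune function is $M$-hyperimmune.
\end{itemize}
\end{fact}

Indeed, there is a non-empty $\Pi^0_1(Z)$ class consisting of codes of Scott sets containing $Z$ (see~\cite[Section VIII.2]{Simpson}). Items (a) and (c) follow by the low and hyperimmune-free basis theorems~\cite{JSo}. Item (b) follows by a basis theorem found in~\cite{Wang}, whose proof we recall. Given a non-empty $\Pi^0_1(Z)$ class and an index $e$, the set of all $x$ such that $x \in W_e^M$ for every $M$ in the class is $Z$-c.e., so it differs from $B$ at some $x$. If $x \notin B$, keep the class. If $x \in B$, pass to the non-empty subclass where $x \notin W_e^M$. Do this for each $e$ in turn, and take $M$ in the intersection.

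\section{Main concepts}\label{sect:concepts}

This section sets up the notion of forcing shared by the two constructions.

\subsection{Largeness classes}

A \emph{family} is a collection of finite sets. A set $X$ \emph{meets} a family $R$ if some member of $R$ is a subset of $X$, and \emph{avoids} $R$ otherwise. If $R$ is $Z$-c.e., then the sets avoiding $R$ form a $\Pi^0_1(Z)$ class, uniformly.

\begin{definition}\label{def:large}
A class $\Lcal \subseteq 2^\omega$ is a \emph{$Z$-largeness class} if
\begin{itemize}
\item[(a)] there are uniformly $Z$-c.e.\ families $L_0, L_1, \dots$ such that $\Lcal$ is the class of the sets meeting every $L_e$;
\item[(b)] every finite cover of $\omega$ has a part in $\Lcal$;
\item[(c)] every member of $\Lcal$ is infinite.
\end{itemize}
\end{definition}

By (a), such a class is closed under supersets. The infinite sets form a $\emptyset$-largeness class, with $L_e = \{\{x\} : x \geq e\}$.

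\subsection{Reservoirs}

For the rest of Section~\ref{sect:concepts}, fix a set $Z$, a $Z$-largeness class $\Lcal$ given by $L_0, L_1, \dots$, and a Scott set $\Mcal \ni Z$ with code $M = \bigoplus_j M_j$. For a binary string $\sigma$, let
$$
X_\sigma = \{ x : (\forall j < |\sigma|)\ M_j(x) = \sigma(j) \}.
$$
Call $c \in 2^\omega$ a \emph{selector} if $X_{c \uh s} \in \Lcal$ for every $s$.

\begin{lemma}\label{lem:selector}
The selectors form a non-empty $\Pi^0_1(M')$ class.
\end{lemma}
\begin{proof}
The strings $\sigma$ with $X_\sigma \in \Lcal$ form a tree. It has a node of each length $s$, because the sets $X_\sigma$ with $|\sigma| = s$ cover $\omega$. So it has a path. Moreover, $M'$ decides whether $X_\sigma$ meets $L_e$, uniformly in $\sigma$ and $e$.
\end{proof}

Fix a selector $c$, and write $X_s$ for $X_{c \uh s}$. The \emph{reservoirs} $\omega = X_0 \supseteq X_1 \supseteq \cdots$ belong to $\Mcal \cap \Lcal$, and in particular are infinite. By construction,
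\begin{equation}\tag{$*$}\label{eq:cohesive}
\text{for every } Y \in \Mcal \text{ and every sufficiently large } t, \quad X_t \subseteq Y \ \text{ or } \ X_t \cap Y = \emptyset.
\end{equation}
When $Y$ is finite, only the second case can occur. Hence $\min X_t$ tends to infinity.

\begin{definition}
A family is \emph{persistent} if every reservoir meets it.
\end{definition}

For example, each $L_e$ is persistent. The next lemma contains all the combinatorics we need. Note that it applies to covers of arbitrary complexity.

\begin{lemma}\label{lem:cover}
Let $R_0, \dots, R_{k-1}$ be persistent $Z$-c.e.\ families. For every $s$ and every $k$-cover $Y_0, \dots, Y_{k-1}$ of $X_s$, there is some $i < k$ such that $Y_i$ meets $R_i$.
\end{lemma}
\begin{proof}
The $k$-covers of $X_s$ for which the conclusion fails form a $\Pi^0_1(Z \oplus X_s)$ class. If it is non-empty, then it has a member $Y_0, \dots, Y_{k-1}$ in $\Mcal$. By~\eqref{eq:cohesive}, for some $t \geq s$, each $Y_i$ includes $X_t$ or is disjoint from it. Since $X_t$ is non-empty and covered, some $Y_i$ includes it. Then $X_t$ avoids $R_i$, so $R_i$ is not persistent.
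\end{proof}

\subsection{Mathias forcing}

A \emph{condition} is a pair $(F, s)$ such that $F < X_s$. From a condition $(F,s)$, we allow two moves.
\begin{itemize}
\item \emph{Add} a finite set $E \subseteq X_s$: go to $(F \cup E, t)$, for the least $t \geq s$ such that $F \cup E < X_t$.
\item \emph{Shrink} to some $t \geq s$: go to $(F, t)$.
\end{itemize}
An infinite sequence of moves starting from $(\emptyset, 0)$ \emph{builds} the union of the sets added. Given $F$, $e$ and $x$, define the $Z$-c.e.\ family
$$
R(F, e, x) = \{ E : x \in W_e^{(F \cup E) \oplus Z} \}.
$$

\begin{lemma}\label{lem:forcing}
Suppose a sequence of moves builds $G$, and adds a member of $L_e$ for each $e$. Then $G \in \Lcal$, and the following holds for each condition $(F,s)$ of the sequence.
\begin{itemize}
\item[(a)] If the next move adds a member of $R(F,e,x)$, then $x \in W_e^{G \oplus Z}$.
\item[(b)] If $X_s$ avoids $R(F,e,x)$, then $x \notin W_e^{G \oplus Z}$.
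\end{itemize}
\end{lemma}
\begin{proof}
The set $G$ meets every $L_e$, so it is in $\Lcal$ and is infinite. For each condition $(F,s)$ of the sequence, $F$ is an initial segment of $G$ and $G \subseteq F \cup X_s$. Applied to the next condition, this gives (a). It also shows that every long enough finite initial segment of $G$ has the form $F \cup E$ with $E \subseteq X_s$, which gives (b).
\end{proof}

\section{The two constructions}

\subsection{Jump inversion}

The first construction takes place inside an arbitrary member of a suitable largeness class. It involves no instance of the pigeonhole principle.

\begin{proposition}\label{prop:inversion}
Let $\Lcal$ be a $Z$-largeness class and let $P \gg Z'$. There is a $P$-largeness class $\Kcal$ such that every $G \in \Kcal$ has a subset $H \in \Lcal$ with $(H \oplus Z)' \leq_T G \oplus P$.
\end{proposition}
\begin{proof}
Use Section~\ref{sect:concepts} with a code $M$ such that $M' \leq_T Z'$ (Fact~\ref{fact:scott}(a)) and a selector $c \leq_T P$ (Lemma~\ref{lem:selector}). The reservoirs are then uniformly $P$-computable. Moreover, since $c \oplus M' \leq_T P$, the oracle $P$ decides whether $X_t$ avoids a $Z$-c.e.\ family, uniformly in $t$ and in an index of the family. Let
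$$
\Kcal = \{ G : G \cap X_s \text{ meets } R, \text{ for every } s \text{ and every persistent } Z\text{-c.e.\ family } R \}.
$$

We check the three items of Definition~\ref{def:large}. For (a), let $K_{e,s}$ consist of those members of the $e$th $Z$-c.e.\ family which are included in $X_s$, together with the empty set if some reservoir avoids that family. The families $K_{e,s}$ are uniformly $P$-c.e., and $\Kcal$ is the class of the sets meeting all of them. For (b), suppose that no part of a cover $Y_0, \dots, Y_{k-1}$ of $\omega$ is in $\Kcal$. Then for $s$ large enough, each $Y_i \cap X_s$ avoids some persistent $Z$-c.e.\ family $R_i$, contrary to Lemma~\ref{lem:cover}. For (c), note that $\Kcal \subseteq \Lcal$, as each $L_e$ is persistent.

Now let $G \in \Kcal$. We build $H \subseteq G$ by a $(G \oplus P)$-computable sequence of moves. At stage $e$, from the current condition $(F,s)$, search simultaneously for
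\begin{itemize}
\item a set $E \subseteq G \cap X_s$ in $R(F,e,e)$;
\item an integer $t \geq s$ such that $X_t$ avoids $R(F,e,e)$.
\end{itemize}
The first exists if $R(F,e,e)$ is persistent, and the second exists if it is not. Add $E$ or shrink to $t$, according to which is found first. Then search for a member of $L_e$ included in $G$ and in the current reservoir, and add it. There is one, since $L_e$ is persistent.

By Lemma~\ref{lem:forcing}, $H \in \Lcal$, and $e \in (H \oplus Z)'$ if and only if the first search of stage $e$ ended with a set $E$. Therefore $(H \oplus Z)' \leq_T G \oplus P$.
\end{proof}

\subsection{First jump control}

The second construction preserves a non-c.e.\ definition, while keeping the solution in a given largeness class.

\begin{proposition}\label{prop:first}
Let $\Lcal$ be a $Z$-largeness class, and let $B$ be a set which is not $Z$-c.e. Every set $A$ has a solution $G \in \Lcal$ such that $B$ is not $(G \oplus Z)$-c.e.
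\end{proposition}
\begin{proof}
Use Section~\ref{sect:concepts} with a code $M$ such that $B$ is not $M$-c.e.\ (Fact~\ref{fact:scott}(b)) and any selector. Let $A^0 = A$ and $A^1 = \overline{A}$. We claim that some side $i < 2$ has the following property.
\begin{quote}
If $R_0, R_1, \dots$ are uniformly $Z$-c.e.\ families and $R_x$ is persistent for every $x \in B$, then for every $s$, the set $A^i \cap X_s$ meets $R_x$ for some $x \notin B$.
\end{quote}
Suppose not, and let $(R^i_x)_{x \in \omega}$ and $s_i$ be a counterexample for side $i$. Put $s = \max(s_0, s_1)$ and
$$
W = \{ x : \text{for every 2-cover } Y_0, Y_1 \text{ of } X_s, \text{ there is } i < 2 \text{ such that } Y_i \text{ meets } R^i_x \}.
$$
By compactness, $W$ is $M$-c.e. By Lemma~\ref{lem:cover}, $B \subseteq W$. The cover $A^0 \cap X_s$, $A^1 \cap X_s$ shows that no $x \notin B$ is in $W$. So $B = W$ is $M$-c.e., a contradiction.

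Fix a side $i$ as in the claim. We build $G \subseteq A^i$. At stage $e$, let $(F,s)$ be the current condition. If $R(F,e,x)$ is not persistent for some $x \in B$, shrink to a reservoir avoiding it. Otherwise, the claim gives some $x \notin B$ and some $E \subseteq A^i \cap X_s$ in $R(F,e,x)$, and we add $E$. Then add a member of $L_e$ included in $A^i$ and in the current reservoir. There is one, by the claim applied to the constant sequence $R_x = L_e$.

By Lemma~\ref{lem:forcing}, $G \in \Lcal$, and $W_e^{G \oplus Z}$ differs from $B$ at the integer $x$ of stage $e$.
\end{proof}

\section{Applications}

\subsection{Preservation of non-$\Sigma^0_2$ definitions}\label{sect:main}

The main theorem is the composition of the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $B$ is not $\emptyset'$-c.e., so by Fact~\ref{fact:scott}(b), there is some $P \gg \emptyset'$ such that $B$ is not $P$-c.e. Let $\Kcal$ be the $P$-largeness class given by Proposition~\ref{prop:inversion} for $Z = \emptyset$ and the class of infinite sets. By Proposition~\ref{prop:first}, applied to $\Kcal$ and $P$, the instance $A$ has a solution $G \in \Kcal$ such that $B$ is not $(G \oplus P)$-c.e. Let $H \subseteq G$ be infinite with $H' \leq_T G \oplus P$. Then $H$ is a solution to $A$, and $B$ is not $H'$-c.e., that is, not $\Sigma^0_2(H)$.

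When $B$ is the complement of $\emptyset''$, it follows that $\emptyset'' \not\leq_T H'$, so $H$ is not high.
\end{proof}

\subsection{Higher jumps}

Proposition~\ref{prop:inversion} turns one largeness class into another, so it can be iterated.

\begin{theorem}\label{thm:iterate}
Let $n \geq 1$ and $P \gg \emptyset^{(n)}$. There is a $P$-largeness class $\Kcal$ such that every $G \in \Kcal$ has an infinite subset $H$ with $H^{(n)} \leq_T G \oplus P$.
\end{theorem}
\begin{proof}
For $n = 1$, apply Proposition~\ref{prop:inversion} to the class of infinite sets. Assume the result for $n$, and let $P \gg \emptyset^{(n+1)}$. By Fact~\ref{fact:scott}(a), there is some $Z \gg \emptyset^{(n)}$ with $Z' \leq_T \emptyset^{(n+1)}$. Let $\Lcal$ be the $Z$-largeness class given by the induction hypothesis, and let $\Kcal$ be obtained from it by Proposition~\ref{prop:inversion}. Each $G \in \Kcal$ has a subset $G_1 \in \Lcal$ with $(G_1 \oplus Z)' \leq_T G \oplus P$, and $G_1$ has an infinite subset $H$ with $H^{(n)} \leq_T G_1 \oplus Z$. Hence $H^{(n+1)} \leq_T G \oplus P$.
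\end{proof}

We recover the iterated jump cone avoidance of~\cite{MPweak}, in its form for definitions.

\begin{theorem}
Let $n \geq 1$, and let $B$ be a set which is not $\Sigma^0_{n+1}$. Every set $A$ has a solution $H$ such that $B$ is not $\Sigma^0_{n+1}(H)$.
\end{theorem}
\begin{proof}
Choose $P \gg \emptyset^{(n)}$ such that $B$ is not $P$-c.e., and let $\Kcal$ be as in Theorem~\ref{thm:iterate}. Proposition~\ref{prop:first} gives a solution $G \in \Kcal$ such that $B$ is not $(G \oplus P)$-c.e. Take an infinite $H \subseteq G$ with $H^{(n)} \leq_T G \oplus P$.
\end{proof}

\subsection{Preservation of hyperimmunity}

To preserve another weakness property, only the first jump argument has to be changed. The case $n = 1$ of the next theorem is in~\cite{MPjump}, and the argument below adapts~\cite{Patey}.

\begin{theorem}
Let $n \geq 1$, and let $f$ be $\emptyset^{(n)}$-hyperimmune. Every set $A$ has a solution $H$ such that $f$ is $H^{(n)}$-hyperimmune.
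\end{theorem}
\begin{proof}
By Fact~\ref{fact:scott}(c), there is some $Z \gg \emptyset^{(n)}$ such that $f$ is $Z$-hyperimmune. Let $\Lcal$ be the $Z$-largeness class given by Theorem~\ref{thm:iterate}. It suffices to find a solution $G \in \Lcal$ such that $f$ is $(G \oplus Z)$-hyperimmune. Use Section~\ref{sect:concepts} with a code $M$ such that $f$ is $M$-hyperimmune, and let $A^0 = A$ and $A^1 = \overline{A}$. We claim that some side $i < 2$ has the following property.
\begin{quote}
If the families $R_{x,y}$ are uniformly $Z$-c.e.\ and $\bigcup_y R_{x,y}$ is persistent for every $x$, then for every $s$, the set $A^i \cap X_s$ meets some $R_{x,y}$ with $y < f(x)$.
\end{quote}
Otherwise, take counterexamples $(R^i_{x,y})$ and $s_i$ for both sides, and put $s = \max(s_0,s_1)$. By Lemma~\ref{lem:cover} and compactness, given $x$, we can $M$-computably find an integer $g(x)$ such that in every 2-cover $Y_0, Y_1$ of $X_s$, some $Y_i$ meets some $R^i_{x,y}$ with $y \leq g(x)$. The cover $A^0 \cap X_s$, $A^1 \cap X_s$ shows that $g(x) \geq f(x)$ for all $x$, a contradiction.

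We build $G \subseteq A^i$ for such a side. At stage $e$, from $(F,s)$, let $R_{x,y} = \{E : \Phi_e^{(F \cup E) \oplus Z}(x)\halts = y\}$, so that $\bigcup_y R_{x,y} = R(F,e,x)$. If this union is not persistent for some $x$, shrink to a reservoir avoiding it. This makes $\Phi_e^{G \oplus Z}$ partial. Otherwise, add some $E \subseteq A^i \cap X_s$ in some $R_{x,y}$ with $y < f(x)$. This makes $\Phi_e^{G \oplus Z}(x) < f(x)$. Then add a member of $L_e$ included in $A^i$ and in the current reservoir, which exists by the claim with $R_{x,y} = L_e$ for all $x, y$.
\end{proof}

\subsection{Low${}_n$ solutions}

For arithmetical instances, no further forcing is needed. The next theorem is due to~\cite{CJS} for $n = 1$, to~\cite{MPjump} for $n = 2$, and to~\cite{MPweak} in general.

\begin{theorem}\label{thm:low}
Let $n \geq 1$ and $Q \gg \emptyset^{(n)}$. Every $\Delta^0_{n+1}$ set $A$ has a solution $H$ with $H^{(n)} \leq_T Q$. In particular, $A$ has a solution of low${}_{n+1}$ degree.
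\end{theorem}
\begin{proof}
One of $A$ and $\overline{A}$ belongs to the $Q$-largeness class of Theorem~\ref{thm:iterate}, and so has an infinite subset $H$ with $H^{(n)} \leq_T A \oplus Q \leq_T Q$. By Fact~\ref{fact:scott}(a), we may choose $Q$ with $Q' \leq_T \emptyset^{(n+1)}$, and then $H^{(n+1)} \leq_T \emptyset^{(n+1)}$.
\end{proof}

The extension to $\Sigma^0_{n+1}$ instances takes only a few more lines. We use the density of the relation $\gg$: if $Q \gg X$, then $Q \gg P \gg X$ for some $P$ (Simpson~\cite{SimpsonSurvey}).

\begin{theorem}[Le Hou\'erou, Levy Patey and Mimouni~\cite{LLM}]
Theorem~\ref{thm:low} holds for every $\Sigma^0_{n+1}$ set $A$.
\end{theorem}
\begin{proof}
Choose $P$ with $Q \gg P \gg \emptyset^{(n)}$, so that $A$ is $P$-c.e. Let $\Kcal$ be the $P$-largeness class of Theorem~\ref{thm:iterate}, given by families $K_0, K_1, \dots$. It suffices to find a $Q$-computable solution $G \in \Kcal$. Write $A_m = \{x \in A : x > m\}$.

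Suppose first that $A_m \in \Kcal$ for every $m$. For each $e$, we can $P$-computably find a set $E_e \subseteq A_e$ in $K_e$. Then $G = \bigcup_e E_e$ is a subset of $A$ in $\Kcal$. It is $P$-computable, since $x \in E_e$ implies $e < x$.

Suppose now that some $A_m$ avoids some $K_e$. The supersets of $A_m$ which avoid $K_e$ form a non-empty $\Pi^0_1(P)$ class, so $Q$ computes one of them, say $Y$. Let $G = \{x > m : x \notin Y\}$, which is a subset of $\overline{A}$. The sets $Y$, $\{0, \dots, m\}$ and $G$ cover $\omega$, and the first two are not in $\Kcal$. Hence $G \in \Kcal$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJS}
P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman.
On the strength of Ramsey's theorem for pairs.
\emph{J. Symbolic Logic} 66 (2001), 1--55.

\bibitem{Dorais}
F.~G. Dorais.
A variant of Mathias forcing that preserves $\mathsf{ACA}_0$.
\emph{Arch. Math. Logic} 51 (2012). arXiv:1110.6559.

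\bibitem{DJ}
D.~D. Dzhafarov and C.~G. Jockusch.
Ramsey's theorem and cone avoidance.
\emph{J. Symbolic Logic} 74 (2009), 557--578.

\bibitem{JSo}
C.~G. Jockusch and R.~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
\emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{JSt}
C.~G. Jockusch and F.~Stephan.
A cohesive set which is not high.
\emph{Math. Logic Quart.} 39 (1993), 515--530.

\bibitem{LLM}
Q.~Le Hou\'erou, L.~Levy Patey and A.~Mimouni.
The reverse mathematics of the pigeonhole hierarchy.
arXiv:2407.01236.

\bibitem{MPjump}
B.~Monin and L.~Patey.
Pigeons do not jump high.
\emph{Adv. Math.} 352 (2019). arXiv:1803.09771.

\bibitem{MPweak}
B.~Monin and L.~Patey.
The weakness of the pigeonhole principle under hyperarithmetical reductions.
\emph{J. Math. Logic} 21 (2021). arXiv:1905.08425.

\bibitem{MPgen}
B.~Monin and L.~Patey.
Partition genericity and pigeonhole basis theorems.
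arXiv:2204.02705.

\bibitem{Patey}
L.~Patey.
Iterative forcing and hyperimmunity in reverse mathematics.
\emph{Computability} 6 (2017). arXiv:1501.07709.

\bibitem{SimpsonSurvey}
S.~G. Simpson.
Degrees of unsolvability: a survey of results.
In \emph{Handbook of Mathematical Logic}, North-Holland, 1977, 631--652.

\bibitem{Simpson}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Second edition, Cambridge University Press, 2009.

\bibitem{Wang}
W.~Wang.
The definability strength of combinatorial principles.
\emph{J. Symbolic Logic} 81 (2016), 1531--1554.

\end{thebibliography}

\end{document}
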